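\documentclass[aps,pra,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ep}{E_{\rm pass}}
\newcommand{\toff}{t_{\rm off}}

\begin{document}

\title{Extractable Work and Its Lifetime in V-Type Quantum Batteries without Permutation Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A large quantum battery is most useful when nearly all of its energy can be recovered as work. For cavity-charged ensembles this property has been derived from permutation symmetry, which unequal couplings or frequencies destroy. Here we prove it without that symmetry. We study $N$ nonidentical V-type qutrits, coupled beyond the rotating-wave approximation to a lossy cavity and transferred into dark states by a finite splitting pulse. For Fock and coherent inputs we determine the captured population at large $N$ and show that it is extensive for almost all parameters of the uniform protocol, as well as in the presence of disorder. On any bounded time interval the passive energy is asymptotically at most one transition energy. This is half the symmetry-based bound, and Fock input attains it. Below the superradiant threshold the passive energy is $O(N^{1/3}(1+t)^{2/3})$ at all times, so the extractable fraction tends to one for every storage time $t=o(N)$. The bound follows from the limited bandwidth of the emitted light. Conversely, if no two qutrits are identical, that light eventually records which of them are dark. Partial capture then leads to an extensive locked energy, however weak the disorder.
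\end{abstract}

\maketitle

\section{Introduction}

Quantum batteries hold energy in controllable quantum systems and release it through unitary operations~\cite{Alicki2013,Campaioli2024}. Only part of the stored energy $E_a$ is available in this way. That part is the ergotropy $\mathcal E$~\cite{Allahverdyan2004}. The remainder, the passive energy $\Ep$, is locked by the mixedness of the state. A battery charged by a cavity~\cite{Ferraro2018} becomes entangled with the charger and with the light that leaks out, so some locking is to be expected. The battery is called asymptotically free if $\mathcal E/E_a\to1$ as the number of cells $N$ grows~\cite{Andolina2019}.

Derivations of asymptotic freedom for such batteries have relied on counting symmetric states. Andolina \textit{et al.} observed that qubits in the symmetric subspace lock at most one quantum~\cite{Andolina2019}. The property has since been studied for three-level cells~\cite{Yang2023}, noisy Dicke and Tavis--Cummings batteries~\cite{Canzio2024}, and dephased chargers~\cite{Purkait2025}. Watanabe, Chen, and Venkatesh treated symmetric states of arbitrary finite-dimensional cells~\cite{Watanabe2026}. For V-type qutrits of transition energy $\omega$, their bounds read $\omega(1-r_1)\le\Ep\le2\omega(1-r_1)$, where $r_1$ is the largest eigenvalue of the battery state. In parallel, dark states have been used to suppress self-discharge~\cite{Liu2019,Quach2020,Cheng2026}. Chu and Jen joined the two ideas~\cite{ChuJen2026}. In their protocol a splitting pulse moves cavity-bright excitations of identical V-type qutrits into dark states. They proved $\Ep\le2\omega$ and concluded that the battery is asymptotically free provided that the retained energy is extensive.

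Two assumptions remain in this conclusion. Extensivity is a hypothesis, supported by simulations for $N\le5$. The atoms must also be exactly identical. Unequal couplings, which Ref.~\cite{ChuJen2026} names as an open direction, take the state out of the symmetric subspace and leave the rank argument with nothing to count. Since real ensembles are inhomogeneous, one needs to know whether the stored energy remains extractable without the symmetry, and for how long.

Here we answer this question for qutrits with arbitrary bounded couplings and frequencies, keeping the finite pulse, the cavity loss, and the counter-rotating terms. We first establish extensive capture, Eqs.~\eqref{eq:capture} and \eqref{eq:tanh}. We then replace the rank argument by a bound on the entropy of the emitted field. It leads to the sharp finite-time result \eqref{eq:sharp}, which lowers $2\omega$ to $\omega$ at large $N$, and to the storage bound \eqref{eq:storage}, which gives asymptotic freedom for all $t=o(N)$. Finally, Eq.~\eqref{eq:locking} shows that no such statement holds uniformly in time. Section~\ref{sec:model} defines the model and the work measure. Section~\ref{sec:results} derives these results, and Sec.~\ref{sec:discussion} discusses their scope.

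\section{Model and storage protocol}
\label{sec:model}

\subsection{Cavity-coupled ensemble of nonidentical qutrits}

Qutrit $n$ has a ground state $\ket{0_n}$ and a degenerate excited doublet of energy $\omega_n$. One combination $\ket{B_n}$ of the doublet couples to the cavity, and the orthogonal combination $\ket{D_n}$ is dark. Let $\sigma_n=\ket{0_n}\bra{B_n}$ and $\hat D_n=\ket{D_n}\bra{D_n}$. The operators $\sigma_n^x=\sigma_n+\sigma_n^\dagger$, $\sigma_n^y=i(\sigma_n^\dagger-\sigma_n)$, and $\sigma_n^z=[\sigma_n^\dagger,\sigma_n]$ act as Pauli matrices on the bright transition and annihilate $\ket{D_n}$. With $\hbar=1$,
\begin{align}
 H(t)&=\omega a^\dagger a+H_a+H_p(t)+XJ,\label{eq:H}\\
 H_a&=\sum_n\omega_n\bigl(\ket{B_n}\bra{B_n}+\hat D_n\bigr),\nonumber\\
 H_p(t)&=\sum_n\frac{\delta_n(t)}2\bigl(\ket{B_n}\bra{D_n}+\mathrm{H.c.}\bigr),\nonumber\\
 X&=a+a^\dagger,\qquad J=\frac1{\sqrt N}\sum_ng_n\sigma_n^x.\nonumber
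\end{align}
Photons leak at a rate $\kappa>0$:
\begin{equation}
 \dot\rho=-i[H(t),\rho]+\kappa\bigl(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\bigr).
 \label{eq:lindblad}
\end{equation}
The choice $\omega_n=\omega$, $g_n=g$, with a common square pulse of height $\delta$ on $[t_{\rm on},t_{\rm on}+\pi/\delta]$, is the model of Ref.~\cite{ChuJen2026}. We call it the uniform battery.

In general we assume only that
\begin{equation}
 0<\omega_-\le\omega_n\le\omega_+,\qquad 0<g_n\le g_+,
 \label{eq:bounds}
\end{equation}
and that the pulses are piecewise continuous and vanish after a time $\toff\le t_+$. Each $\hat D_n$ then commutes with $H$ and $a$ for $t>\toff$ and is conserved. So is the dark population $\hat N_D=\sum_n\hat D_n$.

Throughout, $C$ denotes a constant that may change from line to line and depends only on $\omega$, $\kappa$, $\omega_\pm$, $g_+$, and $t_+$. A constant $C_T$ may also depend on a time horizon $T\ge t_+$. Neither depends on $N$, on the individual $\omega_n$ and $g_n$, on the pulse shapes, or on the phase of the input.

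\subsection{State initializations, emitted field, and extractable work}

The atoms start in their ground state. The cavity starts in the Fock state $\ket N$ or in a coherent state $\ket{\sqrt Ne^{i\theta}}$. We write $\rho_a$ for the reduced atomic state, and $\rho_F$ or $\rho_\theta$ when the input matters.

We use the standard input--output dilation of Eq.~\eqref{eq:lindblad}~\cite{Gardiner1985,Hudson1984}. Let $\Psi$ be the initial vector of the atoms, the cavity, and a vacuum input field. With $\lambda=\kappa/2+i\omega$, the Heisenberg operators obey
\begin{equation}
 \dot a=-\lambda a-iJ-\sqrt\kappa\,b_{\rm in},\qquad
 b_{\rm out}=b_{\rm in}+\sqrt\kappa\,a,
 \label{eq:io}
\end{equation}
and atomic operators evolve by their commutator with $H$. Each of $b_{\rm in}$ and $b_{\rm out}$ is a free bosonic field. The input $b_{\rm in}(s)$ annihilates $\Psi$ and commutes with system operators at earlier times. The output $b_{\rm out}(s)$ commutes with system operators at later times. At time $t$, the atoms, the cavity, and the output on $[0,t]$ are jointly in a pure state. Integrating Eq.~\eqref{eq:io} gives
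\begin{align}
 a(t)&=a_0(t)-i\int_0^te^{-\lambda(t-s)}J(s)\,ds,\label{eq:solution}\\
 a_0(t)&=e^{-\lambda t}a-\sqrt\kappa\int_0^te^{-\lambda(t-s)}b_{\rm in}(s)\,ds.\nonumber
\end{align}
Since $\|J\|\le g_+\sqrt N$, we have $\|a(t)\Psi\|\le C\sqrt N$ at all times.

The stored energy is $E_a=\Tr(H_a\rho_a)$, and
\begin{equation}
 \Ep=\min_U\Tr(H_aU\rho_aU^\dagger),\qquad \mathcal E=E_a-\Ep,
\end{equation}
where $U$ ranges over all atomic unitaries. Let $r_1\ge r_2\ge\cdots$ be the eigenvalues of $\rho_a$. The number of basis states with at most $k$ excited atoms is $M_k=\sum_{i\le k}2^i\binom Ni$. Define the tails
\begin{equation}
 R_k(\rho_a)=\sum_{j>M_k}r_j=\min_{\operatorname{rank}P\le M_k}\Tr[\rho_a(1-P)],
\end{equation}
where $P$ is a projector. Assigning eigenvectors to basis states in order of excitation number gives the upper bound in
\begin{equation}
 \omega_-(1-r_1)\le\Ep\le\omega_+\sum_{k=0}^{N-1}R_k .
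 \label{eq:tails}
\end{equation}
The lower bound holds because the ground state is unique. Note that $R_0=1-r_1$.

The passive energy is also controlled by the von Neumann entropy $S=S(\rho_a)$. Since $r_j\le1/j$, we have $\sum_jr_j\ln j\le S$. Since $M_k\ge3^k$, the eigenvalue $r_j$ enters at most $1+\log_3j$ of the tails. Conversely, by subadditivity and concavity, a state with excited fraction $x$ has entropy at most $N\mathfrak s(x)$, where $\mathfrak s(x)=-x\ln(x/2)-(1-x)\ln(1-x)$. Therefore
\begin{equation}
 \omega_-N\,\mathfrak s^{-1}(S/N)\le\Ep\le\omega_+\Bigl(1+\frac S{\ln3}\Bigr),
 \label{eq:entropy_work}
\end{equation}
with the inverse taken on $[0,2/3]$.

\section{Results}
\label{sec:results}

\subsection{Extensive capture by a finite pulse}
\label{sec:capture}

The captured population is governed by mean-field equations, which are known to be exact for open Dicke models at large $N$~\cite{Carollo2021}. We need a quantitative version for unequal atoms. We obtain it by adapting the coherent-state and counting methods of Refs.~\cite{Hepp1974,Rodnianski2009,Pickl2011}.

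Let $H_n(t)$ be the $n$th term of $H_a+H_p(t)$. Define $\alpha(t)$ and the single-atom states $\varphi_n(t)=U_n(t)\ket{0_n}$ by
\begin{align}
 \dot\alpha&=-\lambda\alpha-im,\quad
 m=\frac1N\sum_ng_n\braket{\varphi_n|\sigma_n^x|\varphi_n},\nonumber\\
 i\dot U_n&=\bigl[H_n+2g_n(\operatorname{Re}\alpha)\sigma_n^x\bigr]U_n,
 \label{eq:meanfield}
\end{align}
with $\alpha(0)=e^{i\theta}$ and $U_n(0)=1$. Put $U_\theta=\bigotimes_nU_n$.

In the interaction picture of the damped cavity, the Hamiltonian is $H_a+H_p+\Phi(t)J$ with $\Phi=a_0+a_0^\dagger$. Here $a_0(t)=b(f_t)$ annihilates a normalized mode $f_t$ of the combined cavity and input field. Equation~\eqref{eq:solution} gives $\braket{f_t|f_s}=e^{-\lambda(t-s)}$ for $t\ge s$. The classical field
\begin{equation}
 \beta_\theta(t)=e^{i\theta}f_0-i\int_0^tm(s)f_s\,ds
 \label{eq:beta}
\end{equation}
thus satisfies $\braket{f_t|\beta_\theta(t)}=\alpha(t)$.

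Write the exact state for coherent input, up to a phase, as $\Psi_\theta(t)=\mathcal D(\sqrt N\beta_\theta)U_\theta\tilde\Psi(t)$, where $\mathcal D$ is the displacement operator. The displacement shifts $\Phi$ by $2\sqrt N\operatorname{Re}\alpha$, and its time derivative subtracts $\sqrt Nm\Phi$ from the Hamiltonian. The rotation $U_\theta$ removes all purely atomic terms. What remains is
\begin{equation}
 i\partial_t\tilde\Psi=\Phi\tilde J\,\tilde\Psi,\qquad
 \tilde J=U_\theta^\dagger JU_\theta-\sqrt Nm,
\end{equation}
and $\tilde\Psi(0)$ has no photons and no excited atoms.

Let $K_a$ count excited atoms in this frame, and let $K$ be $K_a$ plus the total photon number. For Hermitian single-atom operators with $\|O_n\|\le1$,
\begin{equation}
 \Bigl\|\sum_n\frac{O_n-\braket{0_n|O_n|0_n}}{\sqrt N}\,\psi\Bigr\|
 \le4\|(K_a+1)^{1/2}\psi\|.
 \label{eq:onebody}
\end{equation}
To see this, split the sum into parts that lower, raise, and conserve $K_a$. The Cauchy--Schwarz inequality bounds the first by $\|K_a^{1/2}\psi\|$, and taking adjoints bounds the second by $\|(K_a+1)^{1/2}\psi\|$. The third has norm at most $2k/\sqrt N\le2\sqrt k$ on the sector $K_a=k$.

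It follows that $\Phi\tilde J$ changes $K$ by at most two and has norm at most $C(k+1)$ on the sector $K=k$. The weight $(k+1)^6$ changes by at most $C(k+1)^5$ between connected sectors. Hence $\frac d{dt}\braket{(K+1)^6}\le C\braket{(K+1)^6}$, and
\begin{equation}
 \braket{(K+1)^6}_t\le e^{Ct}.
 \label{eq:moments}
\end{equation}
The differentiation is justified by first replacing $K$ with $\min(K,L)$ in the weight and then letting $L\to\infty$.

Define the classical capture probabilities and their mean,
\begin{equation}
 p_n(\theta)=|\braket{D_n|\varphi_n(\toff)}|^2,\qquad
 \eta_\theta=\frac1N\sum_np_n(\theta).
\end{equation}
Equations~\eqref{eq:onebody} and \eqref{eq:moments} give $\|(\hat N_D/N-\eta_\theta)\Psi_\theta\|\le C/\sqrt N$ at $\toff$. For Fock input we use the phase representation, as in Ref.~\cite{Rodnianski2009}:
\begin{equation}
 \Psi_F(t)=Z_N\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-iN\theta}\Psi_\theta(t),
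 \label{eq:fock}
\end{equation}
where $Z_N^2=N!\,e^NN^{-N}\le e\sqrt N$. Unitarity gives $\braket{\Psi_F|\Psi_\theta}=e^{iN\theta}/Z_N$ at all times. Insert Eq.~\eqref{eq:fock} in the ket of $\braket{\Psi_F|\hat N_D|\Psi_F}/N$ and replace $\hat N_D/N$ by $\eta_\theta$. The error is at most $CZ_N/\sqrt N$. Thus, for all $t\ge\toff$,
\begin{equation}
 \frac{\braket{\hat N_D}_t}N=
 \begin{cases}
 \eta_\theta+O(N^{-1/2}),&\text{coherent input},\\
 \eta_F+O(N^{-1/4}),&\text{Fock input},
 \end{cases}
 \label{eq:capture}
\end{equation}
where $\eta_F=\int\eta_\theta\,d\theta/2\pi$. The errors are uniform in the pulse, so the timing may depend on $N$. At leading order, a coherent state of suitable phase always captures at least as much as the Fock state.

It remains to show that these fractions are positive. Take square pulses of height $\delta_n$ on $[t_{\rm on},t_{\rm on}+\pi/\delta]$, fix $u=gt_{\rm on}>0$, and suppose that
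\begin{equation}
 \frac\kappa g,\ \frac g\delta,\ \frac g\omega,\
 \frac{|g_n-g|}g,\ \frac{|\omega_n-\omega|}g,\ \frac{|\delta_n-\delta|}\delta\le\epsilon.
 \label{eq:regime}
\end{equation}
Let $A,c_n^0,c_n^B$ be the field, ground, and bright amplitudes in the frame rotating at $\omega$, and use the time $s=gt$. Before the pulse, Eq.~\eqref{eq:meanfield} becomes
\begin{gather*}
 A'=-\frac iN\sum_n\overline{c_n^0}\,c_n^B,\\
 (c_n^0)'=-i\overline Ac_n^B,\qquad (c_n^B)'=-iAc_n^0,
\end{gather*}
up to terms of order $\epsilon$ and terms carrying $e^{\pm2i\omega s/g}$. The coefficients of the latter have bounded derivatives on $[0,u]$, so one integration by parts shows that their integrals are $O(\epsilon)$. The displayed system is solved by $A=e^{i\theta}\operatorname{sech}s$, $c_n^0=\operatorname{sech}s$, and $c_n^B=-ie^{i\theta}\tanh s$. Gr\"onwall's inequality, in the maximum norm over $n$, keeps the true solution within $O(\epsilon)$ of this one. The pulse lasts $O(\epsilon)$ in $s$ and exchanges the bright and dark amplitudes up to a phase and an error $O(\epsilon)$. Therefore
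\begin{equation}
 p_n(\theta)=\tanh^2u+O(\epsilon),
 \label{eq:tanh}
\end{equation}
with a constant depending only on $u$. Any capture fraction below one is thus reached with parameters and disorder tolerances independent of $N$.

For the uniform battery, $\eta_\theta$ and $\eta_F$ do not depend on $N$ and are real-analytic in $(g,\kappa,\delta,t_{\rm on})\in(0,\infty)^4$. By Eq.~\eqref{eq:tanh} they do not vanish identically. They are therefore positive outside a set of measure zero, which establishes the extensivity assumed in Ref.~\cite{ChuJen2026} for almost all parameters.

Strong disorder does not prevent extensive capture either. At short times $c_n^B=-2ig_nt\cos\theta+O(t^2)$ uniformly in $n$. Suppose that $N^{-1}\sum_ng_n^2$ is bounded away from zero. A short delay followed by a sufficiently fast common pulse then bounds $\eta_F$, and $\eta_\theta$ for $\cos\theta\ne0$, away from zero as well.

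\subsection{Passive energy from the bandwidth of the emitted field}
\label{sec:bandwidth}

The atomic entropy equals the joint entropy of the cavity and the emitted field. The cavity filters the emission, so few temporal modes are appreciably occupied. We quantify this with the maximum-entropy method familiar from broadband bosonic channels~\cite{Caves1994}.

Choose any continuous function $j(s)$ and any solution of $\dot\alpha_c=-\lambda\alpha_c-ij$. Define the vector-valued functions
\begin{equation}
 v(s)=[a(s)-\alpha_c(s)]\Psi,\quad w(s)=[J(s)-j(s)]\Psi,
\end{equation}
and the quantity
\begin{equation}
 W=\|v(0)\|^2+\int_0^t\|w(s)\|^2ds.
\end{equation}
Because the input annihilates $\Psi$, Eq.~\eqref{eq:io} reduces to $\dot v=-\lambda v-iw$. Since $\operatorname{Re}\lambda>0$, each of $\|v(t)\|^2$, $\int_0^t\|v\|^2ds$, and $\int_0^t\|\dot v\|^2ds$ is at most $CW$.

Displace the cavity by $-\alpha_c(t)$ and the output by $-\sqrt\kappa\,\alpha_c(s)$, which changes no entropy. Expand the output in the orthonormal cosine modes $e_k(s)\propto\cos(\pi ks/t)$, $k\ge0$. Their occupations are $n_k=\kappa\|\int_0^te_kv\,ds\|^2$. Parseval's identity gives $n_0\le CW$ and
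\begin{equation}
 \sum_{k\ge1}k^2n_k=\frac{\kappa t^2}{\pi^2}\int_0^t\|\dot v\|^2ds\le Ct^2W.
\end{equation}

A mode with mean occupation $n$ has entropy at most $xn-\ln(1-e^{-x})$ for every $x>0$, by comparison with a thermal state. For the cavity and the mode $k=0$, take $x=1/(1+W)$. These two modes contribute at most $C\ln(2+W)$. For $k\ge1$, take $x=k^2/L^2$. By subadditivity these modes contribute at most
\begin{equation}
 \frac{Ct^2W}{L^2}+L\int_0^\infty\bigl|\ln(1-e^{-z^2})\bigr|\,dz .
\end{equation}
The integral is finite. Choosing $L=(t^2W)^{1/3}$ yields
\begin{equation}
 S(\rho_a)\le C\bigl[\ln(2+W)+(t^2W)^{1/3}\bigr].
 \label{eq:bandwidth}
\end{equation}

With $j=\alpha_c=0$ we have $W\le N(1+g_+^2t)$, and Eq.~\eqref{eq:entropy_work} gives
\begin{equation}
 \Ep(t)\le CN^{1/3}(1+t).
 \label{eq:universal}
\end{equation}
This derivation used only the cavity equation and $\|J\|\le g_+\sqrt N$. Equation~\eqref{eq:universal} therefore holds at any coupling strength, and even if arbitrary drives and interactions among the atoms are added to $H(t)$. It already implies asymptotic freedom whenever $E_a$ is extensive and $t=o(N^{2/3})$. The next two subsections use the structure of the atoms to improve its dependence on $N$ and on $t$.

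\subsection{Sharp passive energy at finite times}
\label{sec:finite}

Let $t\le T$. For coherent input, the product unitary $U_\theta^\dagger$ leaves an energy of at most $\omega_+\braket{K_a}\le C_T$. Single-atom rotations thus extract all but a bounded amount of the stored energy. To find the optimal constant, and to include Fock input, we estimate the tails $R_k$.

Take $j=\sqrt Nm$ and $\alpha_c=\sqrt N\alpha$ in Eq.~\eqref{eq:bandwidth}. Equations~\eqref{eq:onebody} and \eqref{eq:moments} give $W\le C_T$, and so $S(\rho_\theta)\le C_T$. The trace distance between $\rho_\theta$ and $\rho_{\theta'}$ is at most $\sqrt N|\theta-\theta'|$, since this is true of the initial coherent states.

Choose $\lceil N^{3/4}\rceil$ equally spaced phases and, for each, the $L=\lfloor N^{1/4}\rfloor$ leading eigenvectors of $\rho_\theta$. Their span has dimension at most $2N<M_1$. We have $\sum_{j>L}r_j\le S/\ln(L+1)$, and every $\rho_\theta$ lies within $\pi N^{-1/4}$ of a grid state. Every $\rho_\theta$ therefore has weight at most $C_T/\ln N$ outside the span.

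For the higher tails, choose $N^4$ equally spaced phases and, for each, the image under $U_\theta$ of the subspace $K_a\le k$. Let $1\le k\le\sqrt N$. By Eq.~\eqref{eq:moments}, every $\rho_\theta$ has weight at most $C_Tk^{-6}+\pi N^{-7/2}\le C_Tk^{-6}$ outside the span of these subspaces. The span has dimension at most $N^4M_k$. For large $N$ this is at most $M_{k+8}$, because consecutive degeneracies $2^i\binom Ni$ have ratio $2(N-i)/(i+1)\ge\sqrt N$ for $i\le\sqrt N+7$.

Both spans are independent of $\theta$. The estimates therefore hold for each $\rho_\theta$ and for the phase average $\bar\rho=\int\rho_\theta\,d\theta/2\pi$:
\begin{equation}
 R_1\le\frac{C_T}{\ln N},\qquad R_{k+8}\le\frac{C_T}{k^6}\quad(1\le k\le\sqrt N).
\end{equation}
The tails decrease with $k$, so the terms beyond this range contribute $O(N\cdot N^{-3/2})$ to $\sum_kR_k^{1/2}$. Dominated convergence for the others gives
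\begin{equation}
 \sum_{k\ge1}R_k^{1/2}\to0\qquad(N\to\infty).
 \label{eq:tailsum}
\end{equation}

We transfer this to Fock input through the comparison
\begin{equation}
 \Tr(Q\rho_F)\le C_T\,[\Tr(Q\bar\rho)]^{1/2},
 \label{eq:compare}
\end{equation}
valid for every atomic projector $Q$. The reason is that the field retains the initial phase and suppresses interference in Eq.~\eqref{eq:fock}.

To prove it, let $\Delta$ denote the difference between the mean-field solutions with phases $\theta$ and $\theta'$, and put $d=|e^{i\theta}-e^{i\theta'}|$. Differentiating Eq.~\eqref{eq:beta} gives
\begin{equation}
 \|\Delta\beta(t)\|^2=|\Delta\alpha(t)|^2+\kappa\int_0^t|\Delta\alpha(s)|^2ds.
\end{equation}
Equation~\eqref{eq:meanfield} gives $|\Delta m(s)|\le4g_+^2\int_0^s|\Delta\alpha|$. Hence $|\Delta\alpha(s)|\ge d/2$ on an initial interval of fixed length, and $\|\Delta\beta(t)\|\ge d/C$ at all times.

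Consider the field quadrature along $\Delta\beta$. In $\Psi_\theta$ and $\Psi_{\theta'}$ it is distributed about classical values separated by $2\sqrt N\|\Delta\beta\|$. By Eq.~\eqref{eq:moments}, its fourth moments about these values are at most $C_T$. Let $\Pi$ project onto the side of the midpoint that contains the value for $\theta$. Since $\Pi$ commutes with $Q$, Markov's inequality gives
\begin{equation}
 |\braket{\Psi_\theta|Q|\Psi_{\theta'}}|\le\|(1-\Pi)\Psi_\theta\|+\|\Pi\Psi_{\theta'}\|\le\frac{C_T}{Nd^2}.
\end{equation}
The same matrix element is at most $\max(q_\theta,q_{\theta'})$, where $q_\theta=\Tr(Q\rho_\theta)$. Equation~\eqref{eq:fock} then gives
\begin{align}
 \Tr(Q\rho_F)&\le C\sqrt N\iint d\theta\,d\theta'\min\Bigl(q_\theta,\frac{C_T}{Nd^2}\Bigr)\nonumber\\
 &\le C_T\int d\theta\,q_\theta^{1/2},
\end{align}
and Eq.~\eqref{eq:compare} follows by concavity.

In particular, $R_k(\rho_F)\le C_TR_k(\bar\rho)^{1/2}$. Combining this with Eqs.~\eqref{eq:tails} and \eqref{eq:tailsum}, we obtain, for both inputs,
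\begin{equation}
 \omega_-(1-r_1)\le\Ep(t)\le\omega_+(1-r_1)+o(1).
 \label{eq:sharp}
\end{equation}
The error vanishes as $N\to\infty$, uniformly for $t\le T$ and for all ensembles obeying Eq.~\eqref{eq:bounds}. For equal frequencies and arbitrary couplings, $\Ep=\omega(1-r_1)+o(1)$. This closes the factor-of-two gap between the bounds of Ref.~\cite{Watanabe2026} for the present dynamics, and it gives $\Ep\le\omega+o(1)$.

The value $\omega$ cannot be lowered. Take the uniform battery at a time when $0<|\braket{0|\varphi_\theta}|<1$ for some $\theta$, such as $\toff$ in the regime \eqref{eq:regime} with small $\epsilon$. The shift $\theta\to\theta+\pi$ reverses the sign of the excited amplitudes and so changes the ray of $\varphi_\theta$. By analyticity, $\varphi_\theta$ and $\varphi_{\theta'}$ are distinct rays for almost all pairs of phases. For such a pair, Eq.~\eqref{eq:onebody} shows that the fraction of atoms found in $\varphi_\theta$ concentrates at different values in $\rho_\theta$ and $\rho_{\theta'}$. Thus $\Tr(\rho_\theta\rho_{\theta'})\to0$, and hence $\Tr\bar\rho^2\to0$. Equation~\eqref{eq:compare}, applied to the leading eigenvector of $\rho_F$, gives $r_1\to0$. For Fock input, therefore, $\Ep\to\omega$.

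\subsection{Work retention over times proportional to the battery size}
\label{sec:storage}

The constants above grow exponentially with $T$, so long storage requires a different argument. We assume that
\begin{equation}
 \frac{4\omega}{\omega^2+\kappa^2/4}\,\frac1N\sum_n\frac{g_n^2}{\omega_n}\le\mu<1,
 \label{eq:normal}
\end{equation}
and in this subsection $C$ may also depend on $\mu$. For identical atoms this is the condition of lying below the superradiant threshold of the open Dicke model~\cite{Dimer2007}. It includes every uniform battery with $g<\omega/2$, and thus all parameters simulated in Ref.~\cite{ChuJen2026}. We will show that
\begin{equation}
 \int_0^t\braket{J^2}_s\,ds\le C(N+t),
 \label{eq:budget}
\end{equation}
in place of the trivial bound $g_+^2Nt$. The interval before $\toff$ contributes $O(N)$. We may therefore move the time origin to $\toff$, where $\braket{a^\dagger a}\le CN$, and set $H_p=0$.

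The starting point is an exact dissipation identity. Let $V=-\lambda a-\bar\lambda a^\dagger$. The adjoint Liouvillian $\mathcal L^\dagger$ satisfies
\begin{align*}
 \mathcal L^\dagger X^2&=\{X,V\}+\kappa,\\
 \mathcal L^\dagger V^2&=-|\lambda|^2\{X,V\}-2\kappa V^2-4\omega VJ+\kappa|\lambda|^2,
\end{align*}
and $\mathcal L^\dagger(H_a+XJ)=VJ$. For
\begin{equation}
 F=H_a+XJ+\frac{V^2+|\lambda|^2X^2}{4\omega},
\end{equation}
these relations combine into
\begin{equation}
 \frac{d\braket F}{dt}=\frac\kappa{2\omega}\bigl(|\lambda|^2-\braket{V^2}\bigr).
\end{equation}
Since $|\braket F|\le CN$ at all times, $\int_0^t\braket{V^2}ds\le C\ell^2$, where $\ell=\sqrt{N+t}$.

Set $\xi(s)=X(s)\Psi$ and $w(s)=J(s)\Psi$ on $[0,t]$, and extend both by zero. We write $\|\cdot\|_2$ for the $L^2$ norm of a vector-valued function on the real line, and a hat for the unitary Fourier transform with kernel $e^{i\nu s}$. Define the convolution $y=\chi*w$, where $\chi(s)=-2e^{-\kappa s/2}\sin\omega s$ for $s\ge0$ and $\chi(s)=0$ otherwise. Then
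\begin{equation}
 \hat y(\nu)=\frac{-2\omega}{|\lambda|^2-\nu^2-i\kappa\nu}\,\hat w(\nu).
 \label{eq:filter}
\end{equation}
On $[0,t]$, Eq.~\eqref{eq:solution} shows that $\xi-y$ and $V\Psi-\dot y$ are quadratures of $a_0(s)$ applied to $\Psi$. Their norms are at most $C(1+\sqrt Ne^{-\kappa s/2})$. For $s>t$, the norms of $y$ and $\dot y$ are at most $C\sqrt Ne^{-\kappa(s-t)/2}$. Consequently
\begin{equation}
 \|\xi-y\|_2\le C\ell,\qquad\|\dot y\|_2\le C\ell.
 \label{eq:ydot}
\end{equation}

The derivative bound does not control slow components of $y$, and for these we use the atomic response. The Heisenberg equation gives
\begin{equation}
 \dot\sigma_n\Psi=-i\omega_n\sigma_n\Psi+\frac{ig_n}{\sqrt N}\,\xi_n,\qquad
 \xi_n(s)=\sigma_n^z(s)\xi(s).
\end{equation}
The equation for $\sigma_n^\dagger\Psi$ has both signs reversed, and $\|\xi_n\|_2\le\|\xi\|_2$. Fourier transform these equations on $[0,t]$. The boundary terms have norm at most $2/\sqrt{2\pi}<1$, so summing over atoms gives
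\begin{multline}
 \|\hat w(\nu)\|\le\sum_n\Bigl(\frac1{|\nu-\omega_n|}+\frac1{|\nu+\omega_n|}\Bigr)\\
 \times\Bigl(\frac{g_n^2}N\|\hat\xi_n(\nu)\|+\frac{g_n}{\sqrt N}\Bigr).
 \label{eq:response}
\end{multline}

Consider the band $|\nu|\le\nu_0$, with $\nu_0<\min(\omega_-,|\lambda|)$. There the first bracket is at most $(2/\omega_n)(1-\nu_0^2/\omega_-^2)^{-1}$, and the filter in Eq.~\eqref{eq:filter} has modulus at most $2\omega/(|\lambda|^2-\nu_0^2)$. By Minkowski's inequality and Eq.~\eqref{eq:normal}, the $L^2$ norm of $\hat y$ on this band is at most $\mu'\|\xi\|_2+C\sqrt N$, where
\begin{equation}
 \mu'=\frac\mu{(1-\nu_0^2/\omega_-^2)(1-\nu_0^2/|\lambda|^2)}.
\end{equation}
Fix $\nu_0$ so small that $\mu'<1$. Outside the band, the norm of $\hat y$ is at most $\|\dot y\|_2/\nu_0$. Equation~\eqref{eq:ydot} now gives $\|y\|_2\le\mu'\|y\|_2+C\ell$. Both $\|y\|_2$ and $\|\xi\|_2$ are therefore at most $C\ell$.

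For $|\nu|\le2\omega_+$ the filter is bounded away from zero, so this band contributes at most $C\|y\|_2$ to $\|\hat w\|_2$. For $|\nu|>2\omega_+$ the first bracket in Eq.~\eqref{eq:response} is at most $3/|\nu|$, so the contribution is at most $C\|\xi\|_2+C\sqrt N$. Thus $\|w\|_2\le C\ell$, which is Eq.~\eqref{eq:budget}.

Return to the original time origin and insert $W\le C(N+t)$ in Eqs.~\eqref{eq:bandwidth} and \eqref{eq:entropy_work}. For $t\le N$ this yields
\begin{equation}
 \Ep(t)\le CN^{1/3}(1+t)^{2/3}.
 \label{eq:storage}
\end{equation}
For $t>N$ the same bound follows from $\Ep\le\omega_+N$. It thus holds for all $N$, all $t$, both inputs, and every ensemble obeying Eqs.~\eqref{eq:bounds} and \eqref{eq:normal}.

Let $\eta$ be the capture fraction in Eq.~\eqref{eq:capture}, bounded away from zero as in Sec.~\ref{sec:capture}. Since $E_a\ge\omega_-\braket{\hat N_D}$, for large $N$ and $t\ge\toff$ we obtain
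\begin{equation}
 \frac{\mathcal E}{E_a}\ge1-\frac C\eta\Bigl(\frac{1+t}N\Bigr)^{2/3}.
 \label{eq:fraction}
\end{equation}
The battery is asymptotically free for every storage time $t=o(N)$. Any prescribed fraction below one stays extractable for a time proportional to $N$, with the cavity coupling left on.

\subsection{Work locking in the long-time limit}
\label{sec:longtime}

For identical atoms, $\Ep\le2\omega$ holds at all times~\cite{ChuJen2026}. We now show that this fails under arbitrarily weak disorder. Coherences between sectors of a conserved quantity typically decay in an open system, with known exceptions~\cite{SanchezMunoz2019,Tindall2022}. Here we can prove the decay directly, by constructing a measurement of each $\hat D_n$ from the emitted field.

Fix $N$ and assume that the pairs $(g_n,\omega_n)$ are all distinct. After the pulse,
\begin{equation}
 \dot J=Y=\frac1{\sqrt N}\sum_ng_n\omega_n\sigma_n^y.
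\end{equation}
Write $\operatorname{ad}_J=[J,\cdot\,]$. Each $\sigma_n^y$ is an eigenvector of $\operatorname{ad}_J^2$ and of $\operatorname{ad}_J\operatorname{ad}_Y^2\operatorname{ad}_J$, with eigenvalues $4g_n^2/N$ and $16g_n^4\omega_n^2/N^2$. These pairs of eigenvalues are distinct. By interpolation, a polynomial in the two maps sends $Y$ to $\sigma_n^y$. Hence $\hat D_n=1-(\sigma_n^y)^2$ is a noncommutative polynomial in $J$ and $Y$.

For a smooth real function $h$ with compact support after $\toff$, Eq.~\eqref{eq:io} and an integration by parts give
\begin{align}
 \mathcal B(h)&\equiv\frac i{\sqrt\kappa}\int(\lambda h-\dot h)\,b_{\rm out}\,ds\nonumber\\
 &=\int hJ\,ds-\frac i{\sqrt\kappa}\int(\bar\lambda h+\dot h)\,b_{\rm in}\,ds.
 \label{eq:readout}
\end{align}
Likewise, $\mathcal B(-\dot h)$ is $\int hY\,ds$ plus an input annihilation operator.

Take a monomial $O_l\cdots O_1$ with each $O_i\in\{J,Y\}$. Choose nonnegative bumps $h_1,\dots,h_l$ of unit area on consecutive disjoint parts of a window $[s,s+\zeta]$, with $\zeta\le1$. Let $\mathcal B_i$ be the output operator that represents $O_i[h_i]=\int h_iO_i$. Each input operator commutes with the earlier factors and annihilates $\Psi$, so
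\begin{equation}
 \mathcal B_l\cdots\mathcal B_1\Psi=O_l[h_l]\cdots O_1[h_1]\Psi.
\end{equation}
The right side differs from $(O_l\cdots O_1)(s)\Psi$ by at most $C_N\zeta$, uniformly in $s$. To check this, replace the factors by their values at time $s$ one at a time, starting from the right. Each difference acts on a vector $\psi=G(s)\Psi$ with $G$ a bounded atomic operator. The derivative $\dot J$ is bounded, and $\dot Y=i[H_a,Y]+iX[J,Y]$. Finally, $\|X(s')\psi\|\le C_N$ for $s'\ge s$, by Eq.~\eqref{eq:solution} restarted at $s$.

The adjoint is also bounded on $\Psi$. The $\mathcal B_i^\dagger$ commute, so we may apply them in chronological order. Each is a bounded operator plus the creation operator of an input mode that is still empty. Hence $\|\mathcal B_l^\dagger\cdots\mathcal B_1^\dagger\Psi\|\le C_{N,\zeta}$, again uniformly in $s$ if the bumps are translated with the window.

Summing the monomials of $\hat D_n$, we obtain for every window an output operator $\mathcal O_s$ with
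\begin{equation}
 \|(\mathcal O_s-\hat D_n)\Psi\|\le C_N\zeta,\qquad\|\mathcal O_s^\dagger\Psi\|\le C_{N,\zeta}.
\end{equation}
Here $\hat D_n$ is the same Heisenberg operator in every window, because it is conserved. Let $\mathcal O$ be the average of $\mathcal O_s$ over $L$ disjoint windows before time $t$. Operators from different windows commute with each other and with each other's adjoints, so $\braket{[\mathcal O,\mathcal O^\dagger]}\le C_{N,\zeta}/L$. Since $\hat D_n$ commutes with $\mathcal O$,
\begin{equation}
 \|(\mathcal O^\dagger-\hat D_n)\Psi\|^2\le C_N\zeta^2+C_{N,\zeta}/L.
\end{equation}
Any atomic operator $G$ at time $t$ commutes with $\mathcal O$. Therefore
\begin{multline}
 \braket{[\hat D_n,G]}=\braket{(\hat D_n-\mathcal O^\dagger)\Psi|G\Psi}\\
 -\braket{G^\dagger\Psi|(\hat D_n-\mathcal O)\Psi}.
\end{multline}
Take the supremum over $\|G\|\le1$. Letting $t$ and $L$ tend to infinity, and then $\zeta$ to zero, gives
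\begin{equation}
 \lim_{t\to\infty}\|[\hat D_n,\rho_a(t)]\|_1=0\quad\text{for every }n.
\end{equation}

Let $P_{\bm x}$ be the joint spectral projectors of the $\hat D_n$, labeled by patterns $\bm x\in\{0,1\}^N$. We have shown that $\rho_a(t)-\sum_{\bm x}P_{\bm x}\rho_a(t)P_{\bm x}\to0$. By continuity of the entropy in finite dimension, $\liminf_{t\to\infty}S(\rho_a)\ge S_D$. Here $S_D$ is the Shannon entropy of the pattern, whose distribution is fixed at $\toff$.

To bound $S_D$, define
\begin{equation}
 \gamma=\min_\theta\frac1N\sum_n\min\{p_n(\theta),1-p_n(\theta)\}.
\end{equation}
Let $k=\lfloor\sqrt N\rfloor$, and let $\Pi_\theta$ project onto the image under $U_\theta(\toff)$ of the subspace $K_a\le k$. It is a sum of $M_k$ projectors onto product states, each differing from $\bigotimes_n\varphi_n$ on at most $k$ atoms. An unchanged atom contributes at most $\max(p_n,1-p_n)$ to the probability of a pattern, and a changed atom at most twice this value. Hence $\Tr(P_{\bm x}\Pi_\theta)\le2^kM_ke^{-N\gamma}$. For a set $\mathcal A$ of patterns, Eq.~\eqref{eq:moments} then gives
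\begin{equation}
 \Bigl\|\sum_{\bm x\in\mathcal A}P_{\bm x}\Psi_\theta\Bigr\|
 \le\frac C{\sqrt k}+\bigl(|\mathcal A|\,2^kM_ke^{-N\gamma}\bigr)^{1/2}.
\end{equation}
Since $\ln(2^kM_k)=o(N)$, every set with $|\mathcal A|\le e^{N(\gamma-\epsilon')}$ has vanishing probability, for any fixed $\epsilon'>0$. By Eq.~\eqref{eq:compare} the same is true for Fock input. The patterns of probability at least $e^{-N(\gamma-\epsilon')}$ form such a set, so $S_D\ge N[\gamma-o(1)]$.

With Eq.~\eqref{eq:entropy_work}, we conclude that for pairwise distinct atoms and either input
\begin{equation}
 \liminf_{t\to\infty}\Ep(t)\ge\omega_-N\bigl[\mathfrak s^{-1}(\gamma)-o(1)\bigr],
 \label{eq:locking}
\end{equation}
where $o(1)$ refers to $N\to\infty$. This bound does not deteriorate as the disorder becomes small. In the regime \eqref{eq:regime}, $\gamma=\min(\tanh^2u,\operatorname{sech}^2u)+O(\epsilon)$ is positive for small $\epsilon$, and Eq.~\eqref{eq:normal} also holds. The same battery is then asymptotically free for all $t=o(N)$ and locks a finite fraction of its energy as $t\to\infty$. The limits of large size and long time do not commute.

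\section{Discussion and conclusions}
\label{sec:discussion}

We have shown that dark-state storage in a V-type battery delivers extensive, almost fully extractable energy without identical atoms. At finite times and large $N$, at most one transition energy is locked. Below the superradiant threshold, the locked energy remains subextensive for all $t=o(N)$. Permutation symmetry matters only on longer time scales, where it prevents the emitted light from distinguishing the atoms.

Earlier bounds on the passive energy restrict the Hilbert space available to the battery~\cite{Andolina2019,Watanabe2026,ChuJen2026}. Ours restrict the entropy that its environment can acquire. A single lossy mode has a limited bandwidth, and the energy initially present can sustain a strong dipole only for a limited time. Equations~\eqref{eq:bandwidth} and \eqref{eq:budget} express these two facts. Neither uses the dark level, so Eqs.~\eqref{eq:universal} and \eqref{eq:storage} also apply to inhomogeneous two-level Dicke batteries, which are obtained by omitting the pulse.

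The long-time result separates the protection of energy from the protection of work. The dark population is conserved forever, but the ergotropy is limited once the environment learns which atoms carry that population. The lower bound \eqref{eq:locking} vanishes with $\gamma$ as capture becomes complete. This gives a reason to optimize the pulse beyond the gain in stored energy.

Several limitations remain. Equation~\eqref{eq:sharp} is asymptotic and holds on bounded time intervals, so it does not replace the bound $2\omega$ for small uniform batteries or for arbitrarily long times. Our proof of Eq.~\eqref{eq:locking} gives no useful rate. We expect locking to begin at $t\sim N$, the scale of single-atom cavity-induced decay, but we have proved only that extensive locking cannot occur earlier. Nor do we claim that the exponents in Eq.~\eqref{eq:storage} are optimal. The locking proof uses the counter-rotating terms together with the local loss model \eqref{eq:lindblad}, and it need not carry over to a bath formulated in the dressed basis~\cite{Beaudoin2011}. Finally, independent atomic decay and dephasing open a separate channel for each atom and lie outside the bandwidth argument.

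\section*{Data Availability}
All results are analytical, and no data were generated.

\end{document}
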